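# A Short Proof of the Approximation Bound for Multi-Robot Patrol-Scheduling with Min-Max Latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the patrol-scheduling problem, $k$ robots of equal speed keep revisiting $n$ weighted sites of a metric space. The cost is the largest product of a site's weight and a time for which that site is left unvisited. Afshani et al. gave a polynomial-time $O(k^2\log\frac{w_{\max}}{w_{\min}})$-approximation, where $w_{\max}$ and $w_{\min}$ are the extreme weights. We give a short, self-contained proof of their theorem. A greedy rule splits the sites into clusters, a brief induction shows that at most $k$ clusters arise, and each cluster is patrolled by one robot. The proof uses no tree-cover algorithm and never modifies an optimal schedule. It yields the better ratio $78k(1+\log_2\frac{w_{\max}}{w_{\min}})$, which has the same order as the later bound of Chen, Hung and Klasing.

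## 1 Introduction

A team of robots that guards or inspects a set of locations must return to each of them again and again, and to the important ones more often. In the standard model, $k$ unit-speed robots move among $n$ weighted sites. The *latency* of a site is the longest time for which it goes unvisited, and we want to minimize the largest product of weight and latency. Throughout, $m=\log_2(w_{\max}/w_{\min})$, and logarithmic factors inside $O(\cdot)$ are read as being at least 1.

**Related Work.** The case of one robot and equal weights is the metric traveling salesman problem, so the problem is NP-hard. For one robot and arbitrary weights, Alamdari et al. [3] and Gąsieniec et al. [6] obtained the ratios $O(m)$ and $O(\log n)$. For several robots and equal weights, Afshani et al. [2] showed that cyclic schedules come within a factor $2(1-1/k)$ of the optimum when $k\ge2$.

For several robots and arbitrary weights, the main theorem of Afshani et al. [1] gives the ratio $O(k^2m)$ in time $O(n^2k^3m\log n\log L^*)$, where $L^*$ is the optimum. Their algorithm runs a min-max tree cover approximation on every weight class and then distributes parts of the trees among depots. They also have separate results for sites on a line, which we do not treat. Chen, Hung and Klasing [4] improved the ratio to $O(km)$ using multiclass minimum spanning forests. We quote that result from the account in [8]. The full text of [4] was not available to us, so our detailed comparisons are with [1].

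**Challenges.** The hard step is to show that many well-separated sites require many robots. A robot arriving from a light site may take over a heavy site and release the robot there for other work, so no robot need belong to any one site. Nor is there a single time scale to examine. A short interval may miss the light sites, while a long one lets a robot visit many heavy ones. In [1] this is handled by rewriting an optimal schedule in rounds, each of which parks one robot and transfers its speed to others.

**Our results.** In Section 3 we prove the theorem of [1] with ratio $78k(m+1)$ and a smaller running time. The main observation is that we can always shrink a time interval to the scale of the *second*-lightest site under consideration. We keep one visit to the lightest site, and all the others are visited automatically. At that scale the sites fall into two parts, and no robot has time to visit both. Induction then counts the robots (Lemma 1). The only subroutines are graph search and ordinary minimum spanning trees.

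Several ingredients are borrowed. Choosing depots heaviest first and doubling a guess of the optimum come from [1], and a similar greedy order appears in Plesník's weighted $k$-center heuristic [7]. Taking connected components below a distance threshold is familiar from tree covers [5]. Serving short pieces of the weight classes in turn is the single-robot method of [3, 6], in essentially the form used in [1], and we prove what we need of it. Our contribution is the clustering rule and its analysis.

## 2 Problem Definition

Let $(P,d)$ be a metric space on $n$ sites, where site $s$ has weight $w_s>0$. As in [1], every two sites $s,s'$ are joined by a segment of length $d(s,s')$. A *schedule* moves each of the $k$ robots continuously along these segments during $[0,\infty)$, at speed at most 1. Robots may start anywhere, wait, and share a position. The *latency* $L_s$ of $s$ is the supremum of the lengths of the time intervals in which no robot is at $s$. The *weighted latency* of the schedule is $\max_s w_sL_s$.

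Fix any schedule $\sigma^*$ with finite weighted latency $L^*$. The algorithm does not depend on $\sigma^*$, so the bounds we prove in terms of $L^*$ also hold for the infimum over all schedules. We use two facts about $\sigma^*$.

* **(F1)** Site $s$ is visited during every closed interval of length $L^*/w_s$. Indeed, its visiting times form a closed set, so a closed interval without a visit could be extended slightly.
* **(F2)** Any set of sites that one robot visits during an interval of length $\ell$ is the vertex set of a path of length at most $\ell$. To see this, order the sites by their first visit in the interval. In particular, any two of them are within distance $\ell$.

If $n\le k$, we park a robot at every site, so assume $n>k$. Let $d_{\min}$ be the smallest distance between two sites, and put $L_0=w_{\min}d_{\min}$. All sites are visited during $[0,L^*/w_{\min}]$, so some robot visits two of them in that interval. Hence $L^*\ge L_0>0$.

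## 3 An Approximation Algorithm in a General Metric

The algorithm has two procedures. Given a guess $L>0$, the first partitions the sites into clusters, each with a distinguished site called its *depot*. The second schedules one robot on one cluster. We write $\tau_x=L/w_x$, and we say that a site is *within distance $\tau$ of a set* if it is within distance $\tau$ of some member of the set.

> **Cluster**$(L)$
>
> While some site is unassigned:
>
> 1. Make a heaviest unassigned site $x$ a depot.
> 2. Let $K_x$ be the set of depots created so far, including $x$, that can be reached from $x$ by depot-to-depot steps of length at most $\tau_x$.
> 3. Assign to the cluster $C_x$ all unassigned sites within distance $\tau_x$ of $K_x$.

Depots are created in order of non-increasing weight, and $x$ is a heaviest site of $C_x$. Moreover,

$$\text{every depot outside }K_x\text{ is at distance more than }\tau_x\text{ from }K_x. \tag{$*$}$$

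Otherwise an earlier depot would have joined $K_x$ in step 2, and a later one would have been assigned to $C_x$ in step 3.

**Lemma 1.** *If $L\ge L^*$, then* Cluster$(L)$ *creates at most $k$ depots.*

*Proof.* We prove the following claim about $\sigma^*$ by induction on $|S|$.

> *Claim.* If every member of a set $S$ of depots is visited during a closed interval $I$, then at least $|S|$ different robots visit $S$ during $I$.

The lemma is the case where $S$ contains all depots and $I=[0,L^*/w_{\min}]$.

The claim is clear for $|S|\le1$. Otherwise, let $y$ be the member of $S$ created last, and $x$ the one created second to last. If $I$ is longer than $\tau_x$, replace it by a closed subinterval of length $\tau_x$ that contains a visit to $y$. Every other $s\in S$ is still visited, by (F1), because $L^*/w_s\le L/w_x=\tau_x$.

Split $S$ into $A=S\cap K_x$ and $B=S\setminus K_x$. Both parts are smaller than $S$, since $x\in A$ and $y\in B$. By induction, at least $|A|$ robots visit $A$ during $I$, and at least $|B|$ robots visit $B$ during $I$. By $(*)$ and (F2), no robot does both. ∎

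For the next two lemmas, suppose that **$L\le 2L^*$ and Cluster$(L)$ creates at most $k$ depots**, and fix a depot $x$. Then $K_x$ is spanned by a tree with at most $k-1$ edges, each of length at most $\tau_x$. Hence every site of $C_x$ is within distance $\delta:=k\tau_x$ of $x$.

Partition $C_x$ into nonempty *groups* according to the value of $\lfloor\log_2(w_x/w_s)\rfloor$. The number $h$ of groups is at most $m+1$. For a group $G$, let $w_G$ be its largest weight and put $\theta_G=2L^*/w_G$. Since $w_G/2<w_s\le w_G\le w_x$ for all $s\in G$, we have

$$\tau_x\le\theta_G\qquad\text{and}\qquad L^*/w_s\le\theta_G\quad\text{for all }s\in G. \tag{1}$$

Let $D_G$ be the path that lists $G$ in the preorder of a minimum spanning tree of $G$. We write $|\cdot|$ for the length of a path or tree.

**Lemma 2.** *Every group $G$ satisfies $|D_G|\le 12k\theta_G$.*

*Proof.* By (1) and (F1), $\sigma^*$ visits all of $G$ during $[0,\theta_G]$. By (F2), $G$ is therefore covered by at most $k$ paths with vertices in $G$, each of length at most $\theta_G$. Join each path to the tree on $K_x$ by an edge of length at most $\tau_x$. This gives a connected graph that contains $G$ and has length at most $k\theta_G+(2k-1)\tau_x\le3k\theta_G$.

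Doubling its edges and shortcutting an Euler tour gives a spanning path of $G$ of length at most $6k\theta_G$. The same doubling argument, applied to the minimum spanning tree, gives $|D_G|\le2|\mathrm{MST}(G)|\le12k\theta_G$. ∎

> **Patrol**$(x)$
>
> 1. Cut each path $D_G$ into *pieces*: sites at distances $a$ and $a'$ from its start, measured along the path, share a piece if $\lfloor a/\delta\rfloor=\lfloor a'/\delta\rfloor$. Number the nonempty pieces $0,\dots,p_G-1$.
> 2. Start the robot at $x$. In round $t=0,1,2,\dots$, give each group $G$, in a fixed order, a time slot of length $3\delta$. In this slot the robot goes to piece $t\bmod p_G$ of $D_G$, traverses it, returns to $x$, and waits until the slot ends.

**Lemma 3.** *Under* Patrol$(x)$*, every site of $C_x$ has weighted latency at most $78khL^*$.*

*Proof.* Each piece has length at most $\delta$ and its ends are within distance $\delta$ of $x$, so every trip fits in its slot. By Lemma 2 and (1),

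$$p_G\le1+|D_G|/\delta\le1+12\theta_G/\tau_x\le13\theta_G/\tau_x .$$

A round lasts $3h\delta$. A site of $G$ is visited in one of the first $p_G$ rounds, and again at the same moment of every $p_G$-th round afterwards. Its weighted latency is therefore at most

$$w_G\cdot p_G\cdot3h\delta\;\le\; w_G\cdot\frac{13\theta_G}{\tau_x}\cdot3hk\tau_x\;=\;78khL^*. \qquad ∎$$

The full algorithm runs Cluster$(L)$ for $L=L_0,2L_0,4L_0,\dots$, abandoning a run as soon as it creates depot number $k+1$. By Lemma 1, some run succeeds. For the first successful $L$, either $L=L_0\le L^*$, or the run with $L/2$ failed and so $L/2<L^*$. In both cases $L\le2L^*$. We now give each depot $x$ its own robot, which follows Patrol$(x)$, and let any remaining robots stand still. Lemma 3 applies to every cluster.

For the running time we count arithmetic operations, including rounding and logarithms, at unit cost. There are at most $2+\log_2(L^*/L_0)$ runs of Cluster, and each performs at most $k$ full iterations of cost $O(nk)$. Finding $d_{\min}$ takes $O(n^2)$ time. So does building all spanning trees and pieces, since the groups are disjoint. The lists of pieces describe the whole infinite schedule. We have proved the following.

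**Theorem 1.** *For $k$ robots and $n>k$ weighted sites in any metric space, a schedule with weighted latency at most*

$$78\,k\Big(1+\log_2\frac{w_{\max}}{w_{\min}}\Big)L^*$$

*can be computed in time $O\big(n^2+nk^2\log(L^*/L_0)\big)$, where $L^*$ is the optimal weighted latency and $L_0=w_{\min}d_{\min}$.*

The time is polynomial in the input length, even when $k$ is part of the input, because one robot repeating a tour shows that $L^*\le n\,w_{\max}\max_{s,s'}d(s,s')$. In units where $w_{\max}=d_{\min}=1$, it is $O(n^2+nk^2(m+\log L^*))$. Thus Theorem 1 implies both the ratio $O(k^2m)$ and the running time $O(n^2k^3m\log n\log L^*)$ of [1].

**Remark.** Treating very light sites separately, as in [3, 6], gives the ratio $O(k\log n)$ as well. In each cluster $C_x$, put all sites of weight at most $w_x/n$ into one extra group whose pieces are single sites. Then $h\le\log_2n+2$. These sites have weighted latency at most $(w_x/n)\cdot n\cdot3h\delta=3khL\le6khL^*$, and the analysis of the other groups is unchanged.

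## 4 Conclusion and Future Work

The approximation theorem of [1] follows from one induction on sets of depots and a spanning-tree estimate. The factor $k$ arises because one robot may do the work of $k$ robots in a region of radius $k\tau_x$. The logarithm arises because the groups are served in turn. It would be interesting to know whether letting several robots share a cluster can remove the factor $k$ with an equally short proof.

## References

1. P. Afshani, M. de Berg, K. Buchin, J. Gao, M. Löffler, A. Nayyeri, B. Raichel, R. Sarkar, H. Wang, and H.-T. Yang. Approximation algorithms for multi-robot patrol-scheduling with min-max latency. In *Workshop on the Algorithmic Foundations of Robotics (WAFR)*, 2020. arXiv:2005.02530.
2. P. Afshani, M. de Berg, K. Buchin, J. Gao, M. Löffler, A. Nayyeri, B. Raichel, R. Sarkar, H. Wang, and H.-T. Yang. On cyclic solutions to the min-max latency multi-robot patrolling problem. In *Symposium on Computational Geometry (SoCG)*, 2022. arXiv:2203.07280.
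3. S. Alamdari, E. Fata, and S. L. Smith. Persistent monitoring in discrete environments: Minimizing the maximum weighted latency between observations. *The International Journal of Robotics Research*, 33(1):138–154, 2014.
4. L.-H. Chen, L.-J. Hung, and R. Klasing. Improved approximation algorithms for patrol-scheduling with min-max latency using multiclass minimum spanning forests. In *Algorithmic Aspects in Information and Management (AAIM)*, 2024.
5. G. Even, N. Garg, J. Könemann, R. Ravi, and A. Sinha. Min-max tree covers of graphs. *Operations Research Letters*, 32(4):309–315, 2004.
6. L. Gąsieniec, T. Jurdziński, R. Klasing, C. Levcopoulos, A. Lingas, J. Min, and T. Radzik. Perpetual maintenance of machines with different urgency requirements. arXiv:2202.01567. Preliminary version in *SOFSEM*, pages 229–240, 2017.
7. J. Plesník. A heuristic for the $p$-center problem in graphs. *Discrete Applied Mathematics*, 17(3):263–268, 1987.
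8. W. Wang, Z. Wang, J. He, X. Guan, and X. Duan. Minimizing worst-case weighted latency for multi-robot persistent monitoring: Theory and RL-based solutions. arXiv:2605.09633, 2026.
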